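\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sn}{\mathsf{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Ground states of the Holstein chain]{Phase separation in the ground states of the adiabatic Holstein chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional adiabatic Holstein model at strong coupling. In the picture of Peierls, Fr\"ohlich and Aubry, the ground state at each electron density is a single charge density wave, which is incommensurate if the density is irrational. We prove that this is false. At any fixed and sufficiently strong coupling, the only homogeneous ground states with density in $(0,\frac13]$ are periodic phases of densities $\frac13,\frac27,\frac14,\frac15,\frac16,\dots$. At every other density in this range the chain separates into two of these phases. It also separates at all densities strictly between $\frac6{13}$ and $\frac12$. The proof rests on an analogue of the cross-ratio inequality of Bochi and Rams for Mather sets.
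\end{abstract}
\maketitle

\section{Introduction}

A chain of atoms carrying mobile electrons can lower its energy by deforming. Peierls \cite{Peierls} and Fr\"ohlich \cite{Frohlich} predicted that the deformation is a \emph{charge density wave}, whose wavelength is the inverse of the electron density. The standard model for this question is that of Holstein \cite{Holstein}, in the adiabatic limit where the atoms are classical.

Numerical work of Aubry and his collaborators \cite{LA,AAR} led to the expectation that the prediction holds at every coupling, in a form parallel to Aubry--Mather theory. At density $\rho$ the ground state should have the form $v_k=f(k\rho+\alpha)$ with $f$ of period $1$. At strong coupling $f$ should be discontinuous, and the electrons should occupy the most evenly spaced (Sturmian) set of sites of density $\rho$.

At half filling the ground state is known to have period two \cite{LM}; see \cite{KL} for a related model. At weak coupling and other rational densities, local minimizers of the predicted kind were constructed in \cite{BGM}. At strong coupling every set of occupied sites gives a local minimizer \cite{AAR,BaMa}, and the problem is to decide which sets are best. We know of no earlier theorem that does so away from half filling. Evenly spaced sets are optimal for convex pair interactions \cite{Hubbard}, and also in the closely related Falicov--Kimball chain, at each rational density once the coupling is large enough \cite{Lemberger,GU}.

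\medskip

Here we show that the Holstein chain behaves differently. We determine its ground states at strong coupling for about three quarters of all densities. Apart from an explicit discrete set of densities, they are not charge density waves.

\subsection{The Holstein chain}

Fix $t>0$. For $v\in\R^L$, define
\[
(h(v)\psi)_k=v_k\psi_k-t(\psi_{k-1}+\psi_{k+1}),\qquad 1\le k\le L,\quad \psi_0=\psi_{L+1}=0,
\]
and let $\lambda_1(v)\le\dots\le\lambda_L(v)$ be the eigenvalues of $h(v)$. The energy of the deformation $v$ in the presence of $N$ electrons is
\[
H_N(v)=\frac12\sum_k v_k^2+\lambda_1(v)+\dots+\lambda_N(v).
\]
We have scaled the other constants away, so that strong coupling means small $t$. Spin makes no difference; see \S\ref{ss:symmetries}.

Let $\sigma$ denote the shift. Take $L\to\infty$ and $N/L\to\rho$, and for each $L$ take a minimizer $v$ of $H_N$, extended by zero to $\Z$. A \emph{ground state of density $\rho$} is a weak-star limit point of the measures $\frac1L\sum_{k=1}^L\delta_{\sigma^kv}$. We also put $e(\rho)=\lim\frac1L\min H_N$.

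\subsection{Polaronic configurations}

Let $\Sigma=\{0,1\}^\Z$. A letter $1$ stands for a \emph{polaron}, that is, an electron trapped by the deformation it creates. The \emph{density} of a shift-invariant probability measure $\nu$ on $\Sigma$ is $\int\omega_0\,d\nu$.

\begin{maintheorem}\label{t:polarons}
For every small enough $t$ there are a continuous shift-commuting map $\omega\mapsto v^\omega$ from $\Sigma$ to $\R^\Z$, with $\|v^\omega+\omega\|_\infty=O(t)$, and a H\"older function $\varphi\colon\Sigma\to\R$, such that:
\begin{itemize}
\item $e(\rho)$ is the minimum of $\int\varphi\,d\nu$ over invariant measures of density $\rho$;
\item every ground state of density $\rho$ is the image of a measure attaining this minimum.
\end{itemize}
\end{maintheorem}

This reduction is essentially due to Aubry, Abramovici and Raimbault \cite{AAR}. We include a proof because we need some of the estimates behind it.

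We denote by $\langle d_1,\dots,d_m\rangle$ the periodic measure in which the distances between consecutive polarons are $d_1,\dots,d_m$, repeated forever. We use the same symbol for its image under $\omega\mapsto v^\omega$.

\subsection{Low density}

Consider the list of phases
\begin{equation}\label{eq:list}
\langle3\rangle,\ \langle3,4\rangle,\ \langle4\rangle,\ \langle5\rangle,\ \langle6\rangle,\ \dots,
\qquad\text{of densities}\quad \tfrac13,\ \tfrac27,\ \tfrac14,\ \tfrac15,\ \tfrac16,\ \dots
\end{equation}
Our main result is the following.

\begin{maintheorem}\label{t:low}
There is $t_0>0$ such that, for all $0<t\le t_0$ and all $0<\rho\le\frac13$, the ground state of density $\rho$ is unique. It is the convex combination of two consecutive phases of \eqref{eq:list} that has density $\rho$. The function $e$ is affine between consecutive densities of \eqref{eq:list}, and the slopes are distinct.
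\end{maintheorem}

For example, at density $\frac29$ the ground state does not have period $9$. It consists of long domains of periods $4$ and $5$. At irrational densities below $\frac13$ there is no incommensurate ground state. Note that $t_0$ does not depend on $\rho$.

\subsection{Near half filling}

The same phenomenon occurs when the chain of period two is slightly doped.

\begin{maintheorem}\label{t:half}
If $t$ is small enough and $\frac6{13}\le\rho\le\frac12$, then the ground state of density $\rho$ is unique. It is the convex combination of $\langle2,2,2,2,2,3\rangle$ and $\langle2\rangle$ that has density $\rho$.
\end{maintheorem}

A particle--hole symmetry carries both theorems over to the densities $1-\rho$. We do not determine the whole phase diagram between $\frac13$ and $\frac6{13}$; see \S\ref{ss:open}.

\subsection{Organization of the paper and overview of the proofs}

Theorem~\ref{t:polarons} is proved in Section~\ref{s:prelim}.

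The main idea comes from the work of Bochi and Rams \cite[\S4.1]{BR} on matrix cocycles, which builds on that of Bousch and Mairesse \cite{BM}. Two optimal orbits cannot be improved by exchanging their futures. For cocycles this is an inequality on a cross-ratio, and it forbids certain pairs of orbits. In \cite[\S A.4]{BR} it forbids all transitions between two periodic orbits. In Section~\ref{s:exchange} we prove the corresponding inequality for our chain, with an \emph{exchange energy} in place of the logarithm of the cross-ratio.

The real work is to find the sign of this energy. In Section~\ref{s:short} we reduce its leading coefficient to an integer recursion. In Section~\ref{s:long} we obtain estimates that are uniform in the distance between polarons. Theorems~\ref{t:low} and~\ref{t:half} are deduced in Section~\ref{s:separation}. Appendix~\ref{s:complement} contains further remarks and questions.

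The principle that the signs of many-body interactions decide between a devil's staircase and a first-order transition is due to Fisher and Szpilka \cite{FS}. It was applied to the Falicov--Kimball chain, at the level of perturbation theory, in \cite{MHY}.

\section{Preliminaries: Polarons and their interactions}\label{s:prelim}

From now on $t$ is small. The letter $C$, and the constants implicit in $O(\cdot)$, are absolute unless we say otherwise.

\subsection{Local minimizers}

Let $I\subset\Z$ be an interval, finite or not, and let $\omega\in\{0,1\}^I$. We allow $v$ to be complex, and we give each bond $b$ of $I$ its own complex hopping amplitude $t_b$. Suppose $\|v+\omega\|_\infty\le\frac18$ and $|t_b|\le\frac1{16}$. Regarding $\omega$ as a diagonal operator, we have $\|h+\omega\|\le\frac14$. Hence
\[
P=\frac1{2\pi i}\int_{|z+1|=1/2}(z-h)^{-1}\,dz
\]
is a bounded analytic function of $v$ and the $t_b$. It equals $\omega$ when all $t_b$ vanish.

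Let $\sn(v)_k=P_{kk}$, and let $B_\omega$ be the ball $\|v+\omega\|_\infty\le\frac1{16}$. On this ball, the Schwarz lemma and the Cauchy estimates give
\begin{equation}\label{eq:contraction}
\|\sn(v)-\omega\|_\infty+\|D\sn(v)\|_{\ell^\infty\to\ell^\infty}\le C\sup_b|t_b| .
\end{equation}
So there is an absolute constant $\tau>0$ such that $-\sn$ is a contraction of $B_\omega$ whenever all $|t_b|\le\tau$. Its fixed point $v^\omega$ is analytic in the $t_b$.

When $\omega$ has finitely many ones, $P$ has rank $|\omega|=\sum\omega_k$, and we put
\[
\cE(v)=\frac12\sum_k v_k^2+\tr(hP),\qquad E(\omega)=\cE(v^\omega).
\]

\begin{lemma}\label{l:convex}
Let all $t_b$ equal $t$, and let $|\omega|<\infty$. For every real $v\in B_\omega\cap\ell^2$,
\[
\cE(v)-E(\omega)=\tfrac12\|v+\sn(v)\|_2^2\,(1+O(t)).
\]
\end{lemma}

\begin{proof}
The gradient of $\cE$ is $v+\sn(v)$. It vanishes at $v^\omega$, which is real and summable. The Hessian is $1+D\sn$. Since $D\sn$ is symmetric, \eqref{eq:contraction} shows that its norm on $\ell^2$ is $O(t)$. Apply Taylor's formula on the segment from $v^\omega$ to $v$.
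\end{proof}

\begin{lemma}\label{l:reduction}
Every minimizer of $H_N$ is of the form $v^\omega$ with $\omega\in\{0,1\}^L$ and $|\omega|=N$. Moreover $\min H_N=\min_{|\omega|=N}E(\omega)$.
\end{lemma}

\begin{proof}
Write $H_N(v)+\frac N2=\Omega(v)+\Pi(v)$, where
\[
\Omega(v)=\frac12\sum_k v_k^2+\sum_j\min(\lambda_j+\tfrac12,0),\quad
\Pi(v)=\sum_{j\le N}(\lambda_j+\tfrac12)^++\sum_{j>N}(\lambda_j+\tfrac12)^-.
\]
The second sum in $\Omega$ is the minimum of $\tr((h+\frac12)\gamma)$ over $0\le\gamma\le1$, so it is $1$-Lipschitz in $h$ for the trace norm. Cutting the bonds at one site changes $h$ by at most $4t$ in that norm. An isolated site $k$ contributes $\frac12\delta_k^2$ to $\Omega$, where $\delta_k=\dist(v_k,\{0,-1\})$. Therefore, resetting the coordinates in a set $S$ to arbitrary values in $\{0,-1\}$ increases $\Omega$ by at most $8t|S|-\frac12\sum_{k\in S}\delta_k^2$.

Let $v$ be a minimizer. Let $A$ be the set of sites with $\delta_k>\frac1{16}$, and let $N'$ be the number of sites with $|v_k+1|\le\frac1{16}$. After resetting the coordinates in $A$ to $0$, the operator has $N'$ eigenvalues below $-\frac34$ and all others above $-\frac14$. This change has rank at most $|A|$. By interlacing, $\Pi(v)\ge m/4$, where $m=(|N-N'|-|A|)^+$.

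Now reset the coordinates in $A$, and at most $|N-N'|$ others, to obtain $v'$ with exactly $N$ coordinates near $-1$. Then $\Pi(v')=0$, so
\[
0\le H_N(v')-H_N(v)\le 8t(2|A|+m)-\frac{|A|}{512}-\frac m4 .
\]
Hence $A$ is empty and $N'=N$. Thus $v\in B_\omega$ for some $\omega$ with $|\omega|=N$. On the real points of every such ball $H_N=\cE$, and Lemma~\ref{l:convex} finishes the proof.
\end{proof}

\subsection{The effective interaction}

Conjugation by a diagonal matrix of signs shows that $v^\omega$ and $E(\omega)$ are even in each $t_b$. If $t_b=0$, the chain splits at $b$ and $E$ is the sum of the energies of the two parts. Consequently, for a finite chain, the bonds that appear in any monomial of the Taylor series of $E$ are the bonds of a subinterval. The coefficient of that monomial depends only on the letters in the subinterval.

For a finite word $u$, let $\Phi(u)$ be the sum of those monomials of $E(u)$ that contain every bond, evaluated at $t_b=t$.

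\begin{lemma}\label{l:local}
We have $|\Phi(u)|\le(Ct)^{2(|u|-1)}$, where $|u|$ now denotes the length of $u$. If $\omega$ has finitely many ones, on a finite chain or on $\Z$, then
\begin{equation}\label{eq:cluster}
E(\omega)=\sum_J\Phi(\omega_J),
\end{equation}
the sum being over all finite subintervals $J$. If two chains agree within distance $n$ of a site $k$, then their values of $v^\omega_k$ differ by $O((Ct)^{2n})$.
\end{lemma}

\begin{proof}
Consider a bounded analytic function on the polydisc $|t_b|\le\tau$, even in each variable, that vanishes whenever one of $n$ given variables does. By the Schwarz lemma, its value at $t_b=t$ is at most $(t/\tau)^{2n}$ times its supremum.

Before evaluation, $\Phi(u)$ is obtained from $E(u)$ by inclusion--exclusion on the two end bonds, so it is bounded by $C|u|$. This gives the first claim. For the last claim, truncate each chain at distance $n$ from $k$, one side at a time. The resulting change in $v^\omega_k$ vanishes if one of the $n$ bonds on that side is cut.

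Formula \eqref{eq:cluster} holds for finite chains by definition. The local energy $\frac12v_k^2+(hP)_{kk}$ satisfies the same estimate as $v_k^\omega$, and it vanishes for $\omega\equiv0$. So \eqref{eq:cluster} extends to $\Z$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:polarons}]
Put $\varphi(\omega)=\sum_{n\ge0}\Phi(\omega_0\cdots\omega_n)$. By Lemma~\ref{l:local}, $\varphi$ is H\"older, the map $\omega\mapsto v^\omega$ is continuous, and $E(\omega_1\cdots\omega_L)=\sum_{k=1}^L\varphi(\sigma^k\omega)+O(1)$. Every invariant measure of density $\rho$ has a generic point, and changing $o(L)$ of its letters gives words with the prescribed number $N$ of ones. Both assertions now follow from Lemma~\ref{l:reduction} and the last claim of Lemma~\ref{l:local}.
\end{proof}

\section{Mather sets and the exchange inequality}\label{s:exchange}

The function $e$ is convex, by Theorem~\ref{t:polarons}. Let $0<\rho<1$ and let $\mu$ be a subgradient of $e$ at $\rho$. A measure attaining $e(\rho)$ then minimizes $\int(\varphi-\mu\omega_0)\,d\nu$ among all invariant measures. The \emph{Mather set} $K_\mu$ is the closure of the union of the supports of the measures that minimize this integral.

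Let $W$ be a word of length $n\ge0$, placed at the sites $1,\dots,n$. For $a,b\in\{0,1\}$, choose a left-infinite sequence $\alpha_a$ whose last letter is $a$, and a right-infinite sequence $\beta_b$ whose first letter is $b$. Put $\omega^{ab}=\alpha_aW\beta_b$. The \emph{exchange energy} of these data is
\begin{equation}\label{eq:X}
X=\sum_{J\supset[0,n+1]}\ \sum_{a,b}(-1)^{a+b}\,\Phi(\omega^{ab}_J).
\end{equation}
We may equally sum over all finite intervals $J$. Indeed, for any other $J$ the word $\omega^{ab}_J$ is independent of $a$ or of $b$, and the inner sum vanishes.

The next lemma is our version of \cite[Lemma~4.3]{BR}.

\begin{lemma}\label{l:exchange}
If $\omega^{00},\omega^{11}\in K_\mu$, then $X\le0$. If $\omega^{01},\omega^{10}\in K_\mu$, then $X\ge0$.
\end{lemma}

\begin{proof}
Let $c$ be the minimum of $\int(\varphi-\mu\omega_0)\,d\nu$. Since the integrand is H\"older, there is a continuous function $p$ on $\Sigma$ such that
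\[
g\coloneqq\varphi-\mu\omega_0-c+p-p\circ\sigma\ge0 ;
\]
see \cite{CLT,Jenkinson}. This function plays the role of the Barabanov functions of \cite{BR}. Integration shows that $g=0$ on $K_\mu$.

Consider $\sum_{|k|\le m}\sum_{a,b}(-1)^{a+b}g(\sigma^k\omega^{ab})$. The terms $\mu\omega_0+c$ cancel. The terms with $p$ telescope, and the remaining boundary terms tend to $0$ as $m\to\infty$, by uniform continuity. So the sum tends to $X$. It is $\le0$ under the first hypothesis and $\ge0$ under the second.
\end{proof}

Thus, if $X$ is always positive, the words $0W0$ and $1W1$ cannot both occur in $K_\mu$. If $X$ is always negative, the words $0W1$ and $1W0$ cannot both occur.

\section{Exchange energies of a fixed word}\label{s:short}

\subsection{Statements}

Let $\Res$ denote the residue at $\zeta=0$. Define
\[
g_1=\frac1\zeta,\qquad g_0=\frac1{\zeta-1},\qquad \Delta=g_1-g_0=\frac1{\zeta(1-\zeta)},
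\]
and two operators on rational functions,
\begin{equation}\label{eq:L}
\cL_aF=g_a^2\,\bigl(F-\Res(g_a^2F)\bigr),\qquad a\in\{0,1\}.
\end{equation}
For $W=a_1\cdots a_n$, put $F_W=\cL_{a_n}\cdots\cL_{a_1}\Delta$ and $V(W)=\Res(\Delta F_W)$.

\begin{proposition}\label{p:short}
For all choices of the sequences $\alpha_a,\beta_b$,
\[
X=t^{2n+2}\bigl(V(W)+O(t^2)\bigr),
\]
where the implicit constant depends only on $n$.
\end{proposition}

\begin{proposition}\label{p:values}
For $d\ge1$,
\[
V(0^{d-1})=d+1,\qquad V(0^{d-1}10^{d-1})=-d^4+\tfrac{10}3d^3+d^2-\tfrac13d .
\]
The second number is $17$ for $d=3$, and it is negative for $d\ge4$. Furthermore
\[
V(00100100)=-272,\qquad V(001000100)=-135,
\]
and for $k=1,\dots,6$ the values of $V((01)^k0)$ are
\[
14,\quad 83,\quad 554,\quad 3710,\quad 20220,\quad -509 .
\]
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{p:short}]
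By Lemma~\ref{l:local}, the intervals $J\ne[0,n+1]$ contribute $O(t^{2n+4})$ to \eqref{eq:X}. So we need the coefficient of $x_0\cdots x_n$ in $E(aWb)$, where $x_k$ is the square of the hopping amplitude between $k$ and $k+1$. We compute modulo the ideal generated by the $x_k^2$.

Write $v=-\omega+y$ and $\zeta=z+1$, and put $\gamma_k=(z-v_k)^{-1}$. At $y=0$ we have $\gamma_k=g_{\omega_k}$. Also $\partial\gamma_k/\partial y_k=\gamma_k^2$. The three-term recursion for determinants gives $\det(z-h)\prod\gamma_k=\prod r_k$, where $r_0=1$ and $r_{k+1}=1-x_k\gamma_k\gamma_{k+1}/r_k$. Modulo our ideal,
\[
-\log r_{k+1}=\frac1{r_{k+1}}-1=\frac{x_k\gamma_k\gamma_{k+1}}{r_k}.
\]
We iterate this and use $\tr(hP)=\sum\omega_kv_k-\frac1{2\pi i}\int\log\prod r_k\,dz$, with the contour $|\zeta|=\frac12$. The result is $\cE=-\frac12\sum\omega_k+\frac12\sum y_k^2+R$, where
\[
R=\sum_{i<j}x_i\cdots x_{j-1}\ \frac1{2\pi i}\int\gamma_i\,\gamma_{i+1}^2\cdots\gamma_{j-1}^2\,\gamma_j\,d\zeta .
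\]

The energy $E$ is the critical value of $\cE$, and we find it by eliminating the variables $y_k$ one at a time. At each stage $R$ is a sum of terms attached to intervals. The terms that depend on $y_k$ add up to
\[
x_{k-1}A(y_k)+x_kB(y_k)+x_{k-1}x_kD(y_k).
\]
They come from the intervals that end at $k$, start at $k$, and pass through $k$, respectively. Modulo $x_{k-1}^2$ and $x_k^2$, the critical value in $y_k$ is obtained by setting $y_k=0$ and adding $-x_{k-1}x_kA'(0)B'(0)$. This is again a sum of terms attached to intervals.

Hence the coefficient of $x_0\cdots x_n$ is a sum over the ways of breaking $[0,n+1]$ at interior sites. Each piece contributes one residue. At a break point, both adjacent pieces contain the factor $g^2$, and there is an extra factor $-1$. The two terms of \eqref{eq:L} correspond to not breaking and to breaking at a site. So the coefficient equals $\Res(g_b\,\cL_{a_n}\cdots\cL_{a_1}g_a)$. Summing with the signs $(-1)^{a+b}$ gives $V(W)$.
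\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:values}]
If $W$ has $j$ ones, write $F_W=\zeta^{-2j-1}\sum_{i\ge0}c_i\zeta^i$. The empty word gives $(1,1,1,\dots)$. By \eqref{eq:L}:
\begin{itemize}
\item appending $1$ subtracts $c_{2j+2}$ from $c_{2j+1}$;
\item appending $0$ subtracts $\sum_{i\le2j}(2j+1-i)c_i$ from $c_{2j+1}$, and then replaces the sequence by its partial sums, twice.
\end{itemize}
Moreover $V(W)=c_0+\dots+c_{2j+1}$. The operators $\cL_a$ are symmetric for the pairing $\Res(FF')$. So, with a tilde denoting reversal,
\begin{equation}\label{eq:pairing}
V(W_1W_2)=\Res\bigl(F_{W_1}F_{\widetilde W_2}\bigr).
\end{equation}

When $j=0$, appending $0$ sends $(1,c_1,c_2,c_3)$ to $(1,\,c_1+1,\,c_2+2c_1+1,\,c_3+2c_2+3c_1+1)$. By induction, $W=0^{d-1}$ has
\[
c_1=d,\qquad c_2=d^2,\qquad c_3=\tfrac23d^3+\tfrac12d^2-\tfrac16d .
\]
This gives $V(0^{d-1})=d+1$. By \eqref{eq:pairing}, $V(0^{d-1}10^{d-1})=2(c_3+c_1c_2)-c_2^2$, which is the stated polynomial. For $d\ge4$ we have $d^4\ge4d^3>\frac{10}3d^3+d^2$.

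The recursion also gives the following coefficients.
{\small
\[
\begin{array}{r|l}
00&1,\,3,\,9,\,22,\,46,\,86\\
0010&1,\,-4,\,0,\,26,\,98,\,256\\
00100&1,\,-2,\,-5,\,23,\,149,\,531\\ \hline
0&1,\,2,\,4,\,7,\,11,\,16,\,22,\,29,\,37,\,46,\,56,\,67,\,79,\,92\\
010&1,\,0,\,3,\,10,\,28,\,62,\,118,\,203,\,325,\,493,\,717,\,1008,\,1378,\,1840\\
01010&1,\,2,\,6,\,-8,\,6,\,76,\,264,\,655,\,1371,\,2580,\,4506,\,7440,\,11752,\,17904\\
0101010&1,\,4,\,13,\,14,\,21,\,-160,\,-77,\,738,\,2924,\,7690,\,16962,\,33674,\,62138,\,108506
\end{array}
\]}
Hence $\Res(F_{0010}^2)=-272$ and $\Res(F_{00100}F_{0010})=-135$. For $k\le3$, the value $V((01)^k0)$ is the sum of the first $2k+2$ entries of the corresponding row. The row of $0101$ is that of $010$ with $10$ replaced by $-18$. The row of $010101$ is that of $01010$ with $76$ replaced by $-188$. The remaining three values are
\[
\Res(F_{0101}F_{01010}),\qquad\Res(F_{010101}F_{01010}),\qquad\Res(F_{010101}F_{0101010}),
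\]
which equal $3710$, $20220$ and $-509$.
\end{proof}

\section{Exchange energies of distant polarons}\label{s:long}

\subsection{Statement}

Proposition~\ref{p:short} is not uniform in the length of $W$, so it can handle only finitely many words at a given $t$. We now treat the two infinite families. A sequence is \emph{$d$-sparse} if any two of its ones are at distance at least $d$. In this section $d$ is larger than some absolute constant, and $\theta=t+1/d$.

\begin{proposition}\label{p:long}
There is a number $\xi=t(1+O(t))$, independent of $d$, with the following property. Suppose that $\alpha_0,\alpha_1,\beta_0,\beta_1$ are $d$-sparse.
\begin{enumerate}
\item If $W=0^{d-1}$, then $X=d\,\xi^{2d}(1+O(\theta))$.
\item If $W=0^{d-1}10^{d-1}$, $\alpha_0$ ends with $10$, and $\beta_0$ begins with $01$, then $X=-d^4\xi^{4d}(1+O(\theta))$.
\end{enumerate}
\end{proposition}

We work on the chain $\Z$. Since $\xi\ge t/2$, we shall have $(Ct)^{4d}\le t\xi^{2d}$ and $(Ct)^{6d}\le t\xi^{4d}$ for small $t$. Errors of these sizes are therefore harmless.

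\subsection{One polaron}

For $z$ near $-1$, let $\xi(z)$ be the small root of $z=-t(\xi+\xi^{-1})$, and let $S(z)=\sqrt{z^2-4t^2}$ be the branch near $1$. The free resolvent $G_0=(z-h(0))^{-1}$ satisfies
\[
G_0(k,l)=-\frac{\xi(z)^{|k-l|}}{S(z)},\qquad\text{and}\qquad \frac{\xi'(z)}{\xi(z)}=\frac1{S(z)} .
\]
Let $w=v^\omega$, where $\omega$ has a single one at the origin, and let $E_1=E(\omega)$. Then $w=-\psi^2$, where $\psi$ is a unit eigenvector of $h(w)$ with $\psi(0)=1+O(t)$ and eigenvalue $\varepsilon=-1+O(t)$. We define $\xi=\xi(\varepsilon)$.

\begin{lemma}\label{l:profile}
We have $w(k)=-\xi^{2|k|}(1+O(t))$, uniformly in $k$.
\end{lemma}

\begin{proof}
For $k\ne0$, the eigenvalue equation gives $|\psi(k)|\le2t(|\psi(k-1)|+|\psi(k+1)|)$. So $|\psi(k)|\le(4t)^{|k|}$. The same equation can be written $\psi(k)=S(\varepsilon)^{-1}\sum_l\xi^{|k-l|}\psi(l)^3$. The terms with $l\ne0$ add up to $O(t^2)\xi^{|k|}$.
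\end{proof}

Let $\Gamma$ be the circle $z=\varepsilon+s/d$, $|s|=1$. We write $\oint$ for $\frac1{2\pi i}\int_\Gamma dz$, and from now on $z\in\Gamma$. Put $\eta=\xi e^{2/d}$. Then $S=1+O(\theta)$ and $|\xi(z)|\le\eta$. For $0\le m\le6d$,
\begin{equation}\label{eq:xi}
\xi(z)^m=\xi^me^{sm/d}(1+O(\theta)),\qquad \eta^m\le C\xi^m .
\end{equation}

For a polaron at a site $p_j$, define
\begin{gather*}
w_j=w(\cdot-p_j),\qquad a_j(k)=\eta^{|k-p_j|},\qquad G_j=(z-h(w_j))^{-1},\\
Q_j=w_jG_jw_j,\qquad T_j=w_j+Q_j,\qquad R_j=G_0T_jG_0 .
\end{gather*}
Sequences act as multiplication operators. The resolvent identity gives $G_j=G_0+R_j$. By the spectral theorem, $\|G_j\|\le d$ and $G_j(p_j,p_j)=\frac ds(1+O(\theta))$.

\begin{lemma}\label{l:T}
If $|\alpha(k)|\le\eta^{|k-x|}$ and $|\beta(k)|\le\eta^{|k-y|}$ for all $k$, then
\begin{align}
\sum_{k,l}|\alpha(k)T_j(k,l)\beta(l)|&\le Cd\,a_j(x)a_j(y),\label{eq:T}\\
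\sum_{k,l}\alpha(k)Q_j(k,l)\beta(l)&=\frac ds\,\alpha(p_j)\beta(p_j)+O\bigl(\theta d\,a_j(x)a_j(y)\bigr).\label{eq:Q}
\end{align}
Moreover $|R_j(x,y)|\le Cd\,a_j(x)a_j(y)$, $\ |G_j(x,y)|\le Cd\,\eta^{|x-y|}$, and
\begin{equation}\label{eq:R}
R_j(p_j,k)=\frac ds\,\xi(z)^{|k-p_j|}+O\bigl(\theta d\,a_j(k)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The triangle inequality gives $\eta^{|k-x|}a_j(k)\le a_j(x)$. By Lemma~\ref{l:profile}, $|w_j(k)|\le Ca_j(k)^2e^{-|k-p_j|/d}$. This proves \eqref{eq:T} for the diagonal part $w_j$. Next,
\[
|Q_j(k,l)|\le Cd\,a_j(k)^2a_j(l)^2,\qquad Q_j(p_j,p_j)=\tfrac ds(1+O(\theta)),\qquad \sum_{k\ne p_j}a_j(k)=O(t).
\]
These prove \eqref{eq:Q} and the rest of \eqref{eq:T}. The bounds on $R_j$ and $G_j$ follow from \eqref{eq:T}. For \eqref{eq:R}, write $R_j(p_j,k)=\sum_lG_j(p_j,l)w_j(l)G_0(l,k)$ and separate the term $l=p_j$.
\end{proof}

\subsection{Multiple scattering}

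Take $r\in\{2,3\}$ sites $p_1<\dots<p_r$, with consecutive distances in $\{d,d+1\}$. Put $v=\sum w_j$ and $f=v+\sn(v)$. An \emph{itinerary} is a sequence $\mathbf j=(j_1,\dots,j_m)$ in $\{1,\dots,r\}$, with $m\ge2$, whose consecutive entries are distinct. Its \emph{length} $\ell(\mathbf j)$ is that of the closed path $p_{j_1},\dots,p_{j_m},p_{j_1}$.

\begin{lemma}\label{l:scattering}
We have
\begin{align}
\cE(v)&=rE_1+\sum_{i<j}\langle w_i,w_j\rangle+\sum_{\mathbf j:\ j_m\ne j_1}\frac1m\oint\tr\bigl(T_{j_1}G_0\cdots T_{j_m}G_0\bigr),\label{eq:Eseries}\\
f(k)&=\sum_{\mathbf j}\oint\bigl(G_0T_{j_1}G_0\cdots T_{j_m}G_0\bigr)(k,k).\label{eq:fseries}
\end{align}
The itineraries of length at least $\ell$ contribute $O((Ct)^\ell)$ to \eqref{eq:Eseries}, and $O((Ct)^\ell)$ in the $\ell^1$ norm to \eqref{eq:fseries}.
\end{lemma}

\begin{proof}
Write $w_j=a_jb_ja_j$ with $b_j$ a bounded sequence. Then $T_j=a_j\tau_ja_j$, where
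\[
\tau_j=(1-b_ja_jG_0a_j)^{-1}b_j=b_j+b_ja_jG_ja_jb_j,\qquad\|\tau_j\|\le Cd .
\]
Let $M$ be the block operator with zero diagonal and blocks $M_{ij}=\tau_ia_iG_0a_j$ for $i\ne j$. Direct summation gives $\|a_iG_0\delta_k\|_2\le C(2\eta)^{|k-p_i|}$. It follows that both the Hilbert--Schmidt norm of $a_iG_0a_j$ and $\sum_k\|a_iG_0\delta_k\|_2\|a_jG_0\delta_k\|_2$ are at most $C(4\eta)^{|p_i-p_j|}$. The factors $Cd$ can be absorbed, because $|p_i-p_j|\ge d$ for $i\ne j$. So $M$ is small, and the term of each itinerary is at most $(Ct)^{\ell(\mathbf j)}$. There are at most $3\cdot2^{m-1}$ itineraries with $m$ entries, each of length at least $(m-1)d$. This proves the last assertion.

The Fredholm determinant $\det(1-G_0v)$ equals that of the block operator with blocks $\delta_{ij}-b_ia_iG_0a_j$. Factoring out the diagonal blocks gives
\[
\det(1-G_0v)=\det(1-M)\prod_j\det(1-G_0w_j).
\]
By the argument principle, $h(v)$ has exactly $r$ eigenvalues inside $\Gamma$, and their sum is $r\varepsilon-\oint\log\det(1-M)$. Expanding the logarithm gives \eqref{eq:Eseries}. In the same way,
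\[
(z-h(v))^{-1}=G_0+\sum_{i,j}G_0a_i\bigl[(1-M)^{-1}\bigr]_{ij}\tau_ja_jG_0 .
\]
Expand $(1-M)^{-1}$, and use $\oint G_0=0$ and $\oint R_j(k,k)=-w_j(k)$. This gives \eqref{eq:fseries}.
\end{proof}

\subsection{Two polarons}

Let $2E_1+J(d)$ be the energy $E$ of two polarons at distance $d$.

\begin{lemma}\label{l:two}
We have $J(d)=d\,\xi^{2d}(1+O(\theta))$. If $r=2$ and $p_2-p_1=d$, then
\begin{gather*}
f(p_1)=f(p_2)=d^2\xi^{2d}(1+O(\theta)),\\
\|f\|_2\le Cd^2\xi^{2d},\qquad \sum_{k\notin[p_1,p_2]}|f(k)|\le Ct\,d^2\xi^{2d}.
\end{gather*}
\end{lemma}

\begin{proof}
Put $\kappa(s)=\int_0^1e^{2sx}\,dx=1+s+\cdots$. By Lemma~\ref{l:profile} and \eqref{eq:xi},
\begin{equation}\label{eq:slide}
\sum_kw_1(k)\,\xi(z)^{2|k-p_2|}=-d\,\xi^{2d}\bigl(\kappa(s)+O(\theta)\bigr),
\end{equation}
since the sites outside $[p_1,p_2]$ contribute only $O(\xi^{2d})$. The same holds with $1$ and $2$ exchanged.

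The itineraries of length less than $4d$ are $(1,2)$, $(2,1)$, $(1,2,1)$ and $(2,1,2)$. By Lemma~\ref{l:T},
\begin{align*}
|(R_1T_2G_0)(k,k)|&\le Cd^2\eta^d\,a_1(k)a_2(k),\\
|(R_2T_1R_2)(k,k)|&\le Cd^3\eta^{2d}a_2(k)^2,
\end{align*}
and likewise with $1$ and $2$ exchanged. The radius of $\Gamma$ is $1/d$. So, up to $O((Ct)^{4d})$ in $\ell^1$,
\[
|f|\le Cd\,\xi^d\,a_1a_2+Cd^2\xi^{2d}(a_1^2+a_2^2).
\]
This gives the two bounds on $f$. It also shows that at $k=p_2$, all itineraries except $(2,1,2)$ contribute $O(\theta d^2\xi^{2d})$. For that one, \eqref{eq:R}, \eqref{eq:T}, \eqref{eq:Q} and \eqref{eq:slide} give
\[
(R_2T_1R_2)(p_2,p_2)=d^3\xi^{2d}\Bigl(\frac{e^{2s}}{s^3}-\frac{\kappa(s)}{s^2}+O(\theta)\Bigr).
\]
The residue of the main term at $s=0$ is $2-1=1$, and $dz=ds/d$. This gives $f(p_2)$. By reflection, $f(p_1)=f(p_2)$.

By Lemmas~\ref{l:convex} and~\ref{l:scattering},
\[
J(d)=\langle w_1,w_2\rangle+\oint\tr(T_1G_0T_2G_0)+O((Ct)^{4d}).
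\]
The first term is $d\,\xi^{2d}(1+O(\theta))$. In the second, put $T_j=w_j+Q_j$. The term $\tr(w_1G_0w_2G_0)$ is analytic inside $\Gamma$, so its integral vanishes. By \eqref{eq:Q}, \eqref{eq:T} and \eqref{eq:slide}, the other three terms add up to
\[
d^2\xi^{2d}\Bigl(\frac{e^{2s}}{s^2}-\frac{2\kappa(s)}s+O(\theta)\Bigr).
\]
The residue of the main term is $2-2=0$. So the integral is $O(\theta d\,\xi^{2d})$.
\end{proof}

\subsection{Three polarons}

Let $3E_1+J(d_1)+J(d_2)+J_3(d_1,d_2)$ be the energy $E$ of three polarons at consecutive distances $d_1,d_2$.

\begin{lemma}\label{l:three}
We have $J_3(d,d)=-d^4\xi^{4d}(1+O(\theta))$. The numbers $J_3(d,d+1)$, $J_3(d+1,d)$ and $J_3(d+1,d+1)$ are $O(\theta d^4\xi^{4d})$.
\end{lemma}

\begin{proof}
Let $f_{12}$ and $f_{23}$ be the sequences $f$ of the two adjacent pairs. An itinerary that contains both $1$ and $3$ has length at least $4d$. Hence $f=f_{12}+f_{23}+O((Ct)^{4d})$ in $\ell^1$.

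In \eqref{eq:Eseries}, the itineraries that contain both $1$ and $3$ and have length less than $6d$ are the rotations of $(1,3)$, $(1,2,3)$, $(1,3,2)$ and $(1,2,3,2)$. Together they contribute $\oint\tr(T_1G_2T_3G_2)$. By Lemma~\ref{l:T}, $|(G_2T_1G_2)(x,y)|\le Cd^3a_1(x)a_1(y)$. Applying \eqref{eq:T} to $T_3$, we find that the trace is $O(d^4\xi^{4d})$, so its integral is $O(d^3\xi^{4d})$. Also $\langle w_1,w_3\rangle=O(d\,\xi^{4d})$. Therefore
\[
\cE(v)=\cE(w_1+w_2)+\cE(w_2+w_3)-E_1+O(d^3\xi^{4d}).
\]
Apply Lemma~\ref{l:convex} to the triple and to both pairs. The three squared norms that appear are $O(d^4\xi^{4d})$, by Lemma~\ref{l:two}. We obtain
\[
J_3(d_1,d_2)=-\langle f_{12},f_{23}\rangle+O(\theta d^4\xi^{4d}).
\]
If some $d_i$ equals $d+1$, the scalar product is $O(t^2d^4\xi^{4d})$. Suppose $d_1=d_2=d$. Every site other than $p_2$ lies outside $[p_1,p_2]$ or outside $[p_2,p_3]$. So Lemma~\ref{l:two} gives
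\[
\langle f_{12},f_{23}\rangle=f_{12}(p_2)f_{23}(p_2)+O(t\,d^4\xi^{4d})=d^4\xi^{4d}(1+O(\theta)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:long}]
In each of the four half-sequences, erase all ones except the one nearest to $W$, if there is one. An interval $J$ in \eqref{eq:X} that contains an erased letter has at least $2d$ bonds in case (1), and at least $3d$ bonds in case (2). So $X$ changes by $O((Ct)^{4d})$ and $O((Ct)^{6d})$, respectively. After the erasure, $X=\sum(-1)^{a+b}E(\omega^{ab})$, by \eqref{eq:cluster}.

In case (1) this equals $J(d)-J(d+i)-J(d+j)+J(d+i+j)$ for some $i,j\in\{1,2,\dots,\infty\}$, where $J(\infty)=0$. By Lemma~\ref{l:two}, the last three terms are $O(t^2d\,\xi^{2d})$.

In case (2) the pair terms cancel, leaving
\[
J_3(d,d)-J_3(d,d+1)-J_3(d+1,d)+J_3(d+1,d+1).
\]
Now apply Lemma~\ref{l:three}.
\end{proof}

\section{Obtaining phase separation}\label{s:separation}

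Choose $d_0$ and $t_0$ so that, for $d\ge d_0$ and $t\le t_0$, the factors $1+O(\theta)$ in Proposition~\ref{p:long} are positive. Only finitely many words of Proposition~\ref{p:values} remain. Reduce $t_0$ so that, for each of them, $X$ has the sign of $V(W)$.

Let $\nu$ attain $e(\rho)$, where $0<\rho\le\frac12$. Let $K=K_\mu$ be a Mather set that contains its support, and let $d$ be the least distance between two ones in a point of $K$. Then all points of $K$ are $d$-sparse.

\begin{lemma}\label{l:distances}
The word $0^{d+1}$ does not occur in $K$. Thus all distances between consecutive ones are $d$ or $d+1$.
\end{lemma}

\begin{proof}
For $W=0^{d-1}$, the word $1W1$ occurs in $K$, and the exchange energy is positive. By Lemma~\ref{l:exchange}, $0W0$ does not occur.
\end{proof}

We now describe points of $K$ by their sequences of distances. Let $\{x,y\}=\{d,d+1\}$, and write $x^m$ for $m$ consecutive distances equal to $x$.

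\begin{lemma}\label{l:runs}
Suppose that the patterns $(x^m,y)$ and $(y,x^m)$ do not both occur in $K$. Then each distance sequence in $K$ is either constantly $x$, or does not contain $x^m$.
\end{lemma}

\begin{proof}
Along any sequence, occurrences of the two patterns alternate. So they have the same frequency under any invariant measure on $K$. A pattern that occurs in $K$ has positive frequency under some minimizing measure. Hence neither pattern occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
If $\rho=\frac13$, the mean distance under $\nu$ is $3$, and Lemma~\ref{l:distances} forces $\nu=\langle3\rangle$. Suppose $\rho<\frac13$. Then $d\ge3$.

First let $d\ge4$, and take $W=0^{d-1}10^{d-1}$. The words $1W0$ and $0W1$ correspond to the patterns $(d,d+1)$ and $(d+1,d)$. The exchange energy is negative. (For $d\ge d_0$, the extra hypothesis of Proposition~\ref{p:long}(2) holds by Lemma~\ref{l:distances}.) By Lemmas~\ref{l:exchange} and~\ref{l:runs}, every distance sequence in $K$ is constant. So $K$ lies in the union of the orbits of $\langle d\rangle$ and $\langle d+1\rangle$.

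Now let $d=3$. For $W=00100100$, the words $1W0$ and $0W1$ correspond to $(3,3,4)$ and $(4,3,3)$. For $W=001000100$, they correspond to $(3,4,4)$ and $(4,4,3)$. Both exchange energies are negative. By Lemmas~\ref{l:exchange} and~\ref{l:runs}, every distance sequence in $K$ is constant or alternating. For $W=00100$ the exchange energy is positive, so $(3,3)$ and $(4,4)$ do not both occur.

In all cases $K$ lies in the union of two consecutive orbits of \eqref{eq:list}. Hence $\nu$ is determined by $\rho$, and Theorem~\ref{t:polarons} gives the description of the ground state. It follows that $e$ is affine between consecutive densities of \eqref{eq:list}. If two of the slopes had the same value $\mu$, then $K_\mu$ would contain three of these orbits, which we have excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
If $\rho=\frac12$, Lemma~\ref{l:distances} forces $\nu=\langle2\rangle$. Suppose $\frac6{13}\le\rho<\frac12$. Then $d=2$. For $W=(01)^k0$ with $k\ge1$, the words $1W1$, $0W0$, $1W0$ and $0W1$ correspond respectively to
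\[
(2^{k+1}),\qquad(3,2^{k-1},3),\qquad(2^k,3),\qquad(3,2^k).
\]
Let $m$ be the least number of $2$'s between consecutive $3$'s in $K$.

If $m\le4$, take $k=m+1$. The exchange energy is positive, so $2^{m+2}$ does not occur. Thus no run of $2$'s is longer than five. This gives $\rho\le\frac6{13}$, with equality only for $\nu=\langle2,2,2,2,2,3\rangle$.

If $m\ge5$, take $k=6$. The exchange energy is negative. By Lemmas~\ref{l:exchange} and~\ref{l:runs}, each distance sequence in $K$ is constantly $2$, or has all its runs of $2$'s of length exactly five. So $\nu$ is the stated convex combination.
\end{proof}

\appendix
\section{Complement}\label{s:complement}

\subsection{Holes and spin}\label{ss:symmetries}

The operator $h(-1-v)$ is unitarily equivalent to $-1-h(v)$. Therefore $H_{L-N}(-1-v)=H_N(v)+N-\frac L2$, and the ground states of densities $\rho$ and $1-\rho$ correspond to each other.

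For $2N$ electrons with spin $\frac12$, the energy is $\frac12\sum v_k^2+2(\lambda_1+\dots+\lambda_N)$. This equals $4H_N(v/2)$, computed with hopping $t/2$. So our theorems apply to that model, with polarons replaced by bipolarons.

\subsection{The origin of the negative sign}

In the Falicov--Kimball chain the potential is frozen at $v=-\omega$. The second term of \eqref{eq:L} is then absent. If $0W1$ has $q$ letters, of which $p$ are ones, the leading coefficient becomes
\[
\Res\bigl(\zeta^{-2p}(1-\zeta)^{-2(q-p)}\bigr)=\binom{2q-2}{2p-1}>0,
\]
in agreement with Lemberger's theorem \cite{Lemberger}.

The negative signs come from the relaxation of the lattice. By Lemma~\ref{l:two}, each neighbour of a polaron exerts a force of size $d^2\xi^{2d}$ on the depth of its well. The two forces have the same direction, and the energy gained by yielding is quadratic in their sum. The cross term $-d^4\xi^{4d}$ favours placing short distances next to each other. All the other three-body terms together are of relative size $O(\theta)$.

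\subsection{Open questions and directions for future research}\label{ss:open}

The densities between $\frac13$ and $\frac6{13}$ remain to be understood. The case $m\le4$ in the proof of Theorem~\ref{t:half} shows that the ground states at $\frac25$, $\frac37$, $\frac49$ and $\frac5{11}$ are periodic. The next words on the side of $\frac13$ also have positive coefficients: $V(010010)=184$ and $V(010010010)=3698$. Is there an irrational density in this range with an incommensurate ground state, for all small $t$?

Our constant $t_0$ is not explicit. It would be useful to know how far Theorem~\ref{t:low} extends towards intermediate coupling. In particular, does the chain separate at sufficiently low density for every value of $t$?

\end{document}
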